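# Higher divergences: a short proof, and non-vanishing in every odd degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniguchi showed that the alternated higher divergences of a flat non-commutative connection are Lie algebra cocycles. He also stated that, for a free associative algebra of rank $n$, their classes are non-zero in odd degrees. We give short, self-contained proofs. Non-vanishing is proved by evaluating on the commuting derivations $y\mapsto yx^iy$. This needs no knowledge of the cohomology of $\mathfrak{gl}_n$. It works in every odd degree as soon as $n\ge2$, whereas the original argument reaches only degrees at most $2n-1$.

## 1. The theorem

Let $\mathbb K$ be a field of characteristic zero, $B\neq0$ a unital associative $\mathbb K$-algebra, and $|B|=B/[B,B]$. Let $M$ be a finitely generated projective left $B$-module, with its trace $\operatorname{Tr}\colon\operatorname{End}_B(M)\to|B|$. Let a Lie algebra $\mathfrak d$ act on $B$ by derivations, and on $M$ by a representation $\rho$ with
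$$\rho(f)(bm)=f(b)m+b\,\rho(f)m .$$

Let $d\colon B\to\Omega^1B$ be the universal derivation into a $B$-bimodule. A *connection* is a linear map $\nabla\colon M\to\Omega^1B\otimes_BM$ with $\nabla(bm)=db\otimes m+b\nabla m$. It extends to $\Omega^1B\otimes_BM$ by $\nabla(db\otimes m)=-db\otimes\nabla m$, and it is *flat* if $\nabla^2=0$ on $M$.

Let $i_f\colon\Omega^1B\to B$ be the bimodule map $db\mapsto f(b)$. Following [T], put
$$c(f)=(i_f\otimes\mathrm{id})\nabla-\rho(f)\in\operatorname{End}_B(M),\qquad
\operatorname{Div}_k(f_1,\dots,f_k)=\operatorname{Tr}\big(c(f_1)\cdots c(f_k)\big),$$
$$\omega_k(f_1,\dots,f_k)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\operatorname{Div}_k(f_{\sigma(1)},\dots,f_{\sigma(k)})\qquad(k\ge1).$$
In [T], $\omega_k$ is written $\operatorname{Div}^\nabla_k\circ\,\mathrm{alt}$ or $\operatorname{Tr}(c_\nabla^{\,k})$.

The **free case** is the following. Take $A=T(W)$ with $1\le n=\dim W<\infty$, and set
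$$B=A\otimes A^{\mathrm{op}},\qquad M=\Omega^1A,\qquad\mathfrak d=\operatorname{Der}(A).$$
The action and the flat connection are given by $\rho(f)(dw)=d(f(w))$ and $\nabla(dw)=0$ for $w\in W$. Here $|B|=|A|\otimes|A|$.

**Theorem.**

**(a)** *If $\nabla$ is flat, then $\omega_k$ is a Chevalley–Eilenberg cocycle of $\mathfrak d$ with values in $|B|$. It is zero for even $k$.*

**(b)** *In the free case, let $k$ be odd. If $n\ge2$ or $k=1$, then*
$$[\omega_k]\ne0\quad\text{in}\quad H^k\big(\operatorname{Der}(A),|A|\otimes|A|\big).$$
*In the remaining case, $n=1$ and $k\ge3$, we have $\omega_k=0$.*

**(c)** *In the free case, the restriction of $\omega_k$ to $\mathfrak{gl}(W)\subset\operatorname{Der}(A)$ is $(-1)^k\varphi_k\cdot|1|\otimes|1|$, where*
$$\varphi_k(f_1,\dots,f_k)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\operatorname{tr}_W(f_{\sigma(1)}\cdots f_{\sigma(k)}).$$

Section 4 also derives the ribbon graph formula of [T], so all three theorems announced in the introduction of [T] are covered.

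### Previous results

For $k=1$ in the free case, (a) is the cocycle property of the double divergence of Alekseev, Kawazumi, Kuno and Naef [AKKN]. Baudat [Ba] studies the uniqueness of that cocycle, and Dotsenko [D] studies the stable homology of derivation Lie algebras. For general $k$, the only proofs of (a) and of non-vanishing that I know are those of [T].

Part (a) is [T, Theorem 4.14]. It is deduced there from a comparison of endomorphism-valued non-commutative forms with a twisted Chevalley–Eilenberg complex. Even reduced to its essentials, that proof needs two inputs. One is a curvature identity for $c$, for which it refers to the proof of [T′, Proposition 4.11]. The other is the equivariance of the trace on a projective module.

Non-vanishing is [T, Theorem 4.15], stated there for all odd $k$. The proof combines (c), a "centre kills" argument, and the classical theorem that $H^*(\mathfrak{gl}_n)$ is the exterior algebra on $\varphi_1,\varphi_3,\dots,\varphi_{2n-1}$ [F, Theorem 2.1.6]. It therefore covers only $k\le2n-1$. It cannot go further, because $\varphi_k=0$ for $k\ge2n$ by the Amitsur–Levitzki identity [AL].

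### What is new

1. **A direct proof of non-vanishing.** We write down $k$ commuting derivations and one linear functional. The only facts needed about permutations are that a $k$-cycle is even and that $k-1$ alternating signs sum to zero. These replace both the computation of $H^*(\mathfrak{gl}_n)$ and the "centre kills" argument.
2. **The full range of degrees.** The same proof settles the cases $n\ge2$, $k>2n-1$, which the argument in [T] does not reach. For $n=1$, $k\ge3$, the statement printed in [T] is false, so (b) is its sharp form.
3. **A matrix proof of (a), in full generality.** Every flat connection in this setting has a horizontal basis. In that basis the chain rule replaces the curvature identity, and the trace is visibly equivariant. No de Rham complex, curved Lie algebra or twisted differential is needed.

Several ingredients are classical. The existence of a horizontal basis is an instance of faithfully flat descent; see [Br, §4] for the link between flat connections and descent data. The calculation with $\operatorname{tr}J^k$ below is the usual one for odd traces of a Maurer–Cartan form. Testing a cocycle on commuting elements is the standard method of abelian cycles.

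None of the results cited above is used in the proofs. We use only the basic formalism of Lie algebra cochains. In particular, if $\mathfrak d$ acts by derivations on an associative algebra, the cochains with values in that algebra form a differential graded algebra under the shuffle product. We write $\delta$ for the differential.

## 2. The cocycle property

**Lemma.** *If $\nabla$ is flat, then $M$ has a finite $B$-basis $e_1,\dots,e_r$ with $\nabla e_i=0$.*

*Proof.* Choose a $\mathbb K$-basis $\{1\}\sqcup\{b_\alpha\}$ of $B$. For any left module $N$, each element of $\Omega^1B\otimes_BN$ is uniquely a finite sum $\sum db_\alpha\otimes n_\alpha$. Existence follows from the Leibniz rule. For uniqueness, apply the map to $B\otimes N$ induced by the derivation $b\mapsto b\otimes1-1\otimes b$, and read off the coefficient of $b_\alpha$.

Given $m\in M$, write $\nabla m=\sum db_\alpha\otimes m_\alpha$. Flatness says that $\sum db_\alpha\otimes\nabla m_\alpha=0$, so every $m_\alpha$ lies in $H=\ker\nabla$. By the Leibniz rule, so does $m_0=m-\sum b_\alpha m_\alpha$. Thus
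$$m=m_0+\sum b_\alpha m_\alpha,\qquad m_0,\,m_\alpha\in H.$$
Such an expression is unique, since applying $\nabla$ recovers the $m_\alpha$. Hence $M\cong B\otimes H$, and $H$ is finite-dimensional because $M$ is finitely generated. Take a basis of $H$. ∎

Define a matrix $J(f)\in\operatorname{Mat}_r(B)$ by $\rho(f)e_i=\sum_jJ(f)_{ij}e_j$, and write $\operatorname{tr}X=\sum_i|X_{ii}|$. Since $\nabla e_i=0$, the endomorphism $c(f)$ has matrix $-J(f)$. Composition of left-module maps reverses the order of their matrices, so
$$\operatorname{Div}_k(f_1,\dots,f_k)=(-1)^k\operatorname{tr}\big(J(f_k)\cdots J(f_1)\big).\tag{1}$$
Regard $J$ as a $1$-cochain with values in $\operatorname{Mat}_r(B)$, on which $\mathfrak d$ acts entrywise. Then
$$\omega_k=(-1)^{k(k+1)/2}\operatorname{tr}J^k,\qquad
J^k(f_1,\dots,f_k)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)J(f_{\sigma(1)})\cdots J(f_{\sigma(k)}).\tag{2}$$

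**Proof of (a).** Rotating the $k$ factors preserves the trace. For even $k$ this rotation is an odd permutation, so $\operatorname{tr}J^k=0$.

Applying $\rho([f,g])=[\rho(f),\rho(g)]$ to the $e_i$ gives the chain rule
$$J([f,g])=f(J(g))-g(J(f))-J(f)J(g)+J(g)J(f).$$
This says that $\delta J=J^2$. In particular $J^2$ is closed, so for $k=2p+1$,
$$\delta\operatorname{tr}J^k=\operatorname{tr}\delta\big(J\cdot(J^2)^p\big)=\operatorname{tr}J^{k+1}=0.\qquad∎$$

## 3. Non-vanishing

In the free case, fix a basis of $W$ and call its elements *letters*. The forms $dz$, for $z$ a letter, are a horizontal basis of $M$. In this basis $J(f)$ is the Jacobian matrix:
$$J(f)_{z,z'}=\partial_{z'}f(z),\qquad\text{where}\quad\partial_{z'}w=\sum_{w=uz'v}u\otimes v\quad\text{for a word }w.\tag{3}$$
The pairs of cyclic words $|u|\otimes|v|$ form a basis of $|B|$.

**Proof of (b).** If $n=1$, then $J$ is a $1\times1$ matrix over a commutative ring. Hence $J^2=0$ and $\omega_k=0$ for $k\ge2$.

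Now let $k$ be odd, and let $y,x$ be distinct letters. If $k=1$, only $y$ is needed. For $1\le i\le k$ define
$$a_i=yx^{i-1},\qquad f_i(y)=a_iy=yx^{i-1}y,\qquad f_i(z)=0\ \text{ for every letter }z\ne y.$$

*Step 1: the derivations $f_i$ commute.* We have $f_i(a_j)=a_ia_j$. Therefore $f_if_j(y)=(a_ia_j+a_ja_i)y$, which is symmetric in $i$ and $j$.

*Step 2: an invariant functional.* A cyclic word containing $y$ splits uniquely into *blocks* when we cut just before each $y$. The words $a_1,\dots,a_k$ are distinct blocks. The derivation $f_i$ acts on a cyclic word by inserting the block $a_i$ at one cut, summed over all cuts.

Define $\lambda\colon|A|\otimes|A|\to\mathbb K$ by
$$\lambda\big(|a_{\sigma(1)}\cdots a_{\sigma(k)}|\otimes|1|\big)=\operatorname{sgn}(\sigma)\qquad(\sigma\in S_k),$$
and by zero on all other pairs of cyclic words. This is well defined: the cyclic word determines $\sigma$ up to rotation, and rotations are even because $k$ is odd. We claim that
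$$\lambda\circ f_i=0\qquad(1\le i\le k).\tag{4}$$

Indeed, $f_i(|u|\otimes|v|)=|f_iu|\otimes|v|+|u|\otimes|f_iv|$. The second summand is killed by $\lambda$, because $f_iv$ has no constant term. The first can contribute only if $v=1$ and the blocks of $|u|$ are exactly the $a_j$ with $j\ne i$, each occurring once. In that case there are $k-1$ cuts. Moving $a_i$ from one cut to the next transposes two blocks, so the $k-1$ contributions alternate in sign. They sum to zero because $k-1$ is even. This proves (4).

*Step 3: evaluation.* Only row $y$ of $J(f_i)$ is non-zero. By (3), its diagonal entry is $a_i\otimes1+1\otimes x^{i-1}y$. Hence
$$\operatorname{tr}\big(J(f_{\sigma(1)})\cdots J(f_{\sigma(k)})\big)=\Big|\prod_{j=1}^k\big(a_{\sigma(j)}\otimes1+1\otimes x^{\sigma(j)-1}y\big)\Big|.$$
The only term whose second word is empty is $|a_{\sigma(1)}\cdots a_{\sigma(k)}|\otimes|1|$. So (2) gives
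$$\lambda\big(\omega_k(f_1,\dots,f_k)\big)=\pm\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)^2=\pm k!\ne0 .$$
On the other hand, the $f_i$ commute, so every $(k-1)$-cochain $\beta$ satisfies
$$(\delta\beta)(f_1,\dots,f_k)=\sum_{i=1}^k(-1)^{i-1}f_i\big(\beta(f_1,\dots,\widehat{f_i},\dots,f_k)\big).$$
By (4), $\lambda$ kills the right-hand side. Therefore $\omega_k$ is not a coboundary. ∎

**Proof of (c).** For $f_1,\dots,f_k\in\mathfrak{gl}(W)$ and $w\in W$, we have
$$c(f_1)\cdots c(f_k)(dw)=(-1)^kd(f_1\cdots f_k\,w).$$
Take the trace and alternate. ∎

**Remark.** For $n\ge2$, the proof shows that all the odd classes $[\omega_k]$ remain non-zero on a single abelian subalgebra of $\operatorname{Der}(A)$, spanned by the derivations $y\mapsto yx^iy$ with $i\ge0$. In particular, they remain non-zero on the Lie algebra of derivations of positive degree.

## 4. The ribbon graph formula

For completeness we derive [T, Theorem 3.4]. This is the computation of [T], written as one matrix product.

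Let $\langle\,,\rangle$ be a skew-symmetric pairing on $W$. For a cyclic word $w$ with letters $w_s$, let $w(s,t)$ be the word strictly between positions $s$ and $t$, read forwards from $s$. Thus $w(s,s)$ consists of all letters except the one at $s$. The Hamiltonian derivation of $w$ is given on letters by
$$\operatorname{Ham}(w)(z)=\sum_s\langle w_s,z\rangle\,w(s,s).$$

Let $L_k$ be the ribbon graph that is a directed cycle $1\to2\to\dots\to k\to1$. Its Merkulov–Willwacher operation [MW] on cyclic words $w^1,\dots,w^k$ is a sum over choices of distinct positions $s_i,t_i$ in each $w^i$. These positions are assigned to the outgoing and incoming half-edges at vertex $i$. One pairs the two letters on each edge and reads the remaining letters along the two boundary circles. With indices modulo $k$ and the boundary labelling of [T], this is
$$L_k(w^1,\dots,w^k)=\sum_{s_i\ne t_i}\ \prod_{i=1}^k\langle w^i_{s_i},w^{i+1}_{t_{i+1}}\rangle\;
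\big|w^k(s_k,t_k)\cdots w^1(s_1,t_1)\big|\otimes\big|w^1(t_1,s_1)\cdots w^k(t_k,s_k)\big|.$$

**Proposition.** *In the free case,*
$$(-1)^k\operatorname{Div}_k(\operatorname{Ham}w^1,\dots,\operatorname{Ham}w^k)=L_k(w^1,\dots,w^k).$$

*Proof.* By (3),
$$J(\operatorname{Ham}w)_{z,z'}=\sum_{s\ne t,\ w_t=z'}\langle w_s,z\rangle\;w(s,t)\otimes w(t,s).$$
Substitute this in (1). In the trace, the row index of $J(\operatorname{Ham}w^i)$ equals the column index of $J(\operatorname{Ham}w^{i+1})$, which is $w^{i+1}_{t_{i+1}}$. This gives the product of pairings. The multiplication rule $(u\otimes v)(u'\otimes v')=uu'\otimes v'v$ in $B$ gives the two boundary words. ∎
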